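\documentclass[preprint,amsmath,amssymb]{revtex4}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title{Quark nuggets as dark matter in an exact and stable galactic halo}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A continuous bag-model quark fluid cannot fill a galactic halo, but a collisionless gas of quark nuggets can. For every speed $v\le c/10$ and every range of radii, we construct an isotropic solution of the Einstein--Vlasov equations whose rotation curve equals $v$ exactly on that range. It has a regular center, finite mass and attractive gravity, and all its circular orbits are stable. We also prove that the halo itself is linearly stable against spherical perturbations. In fact this holds for every isotropic equilibrium with a decreasing distribution function whose circular speed nowhere exceeds $c/6$, whatever its central redshift. Stable relativistic clusters with arbitrarily large central redshift therefore exist.
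\end{abstract}

\maketitle

\section{Introduction}

Gas in the outer parts of spiral galaxies orbits at a speed that hardly changes with radius. This is usually attributed to a halo of dark matter whose density falls as $1/r^2$.

Several authors have built relativistic halos around this observation. A perfect fluid with a flat rotation curve gives Tolman's fifth solution \cite{Tolman,PFDM}, which is singular at the center and not asymptotically flat. The same defects affect its collisionless version, due to Bisnovatyi-Kogan and Zel'dovich \cite{BKZ}. Einstein clusters are more flexible \cite{BH}, but all their particles move on circles.

Quark matter has been a dark matter candidate since Witten \cite{Witten} suggested that nuggets of it could survive from the early Universe; see Ref.~\cite{Reappraisal} for a recent assessment and Ref.~\cite{Merafina} for Newtonian halo models. Rahaman et al.\ \cite{source} treated it as a continuous fluid with the MIT bag equation of state, mixed with baryons. They proposed a metric for the flat part of the rotation curve, and gave conditions for attractive gravity and for stable test-particle orbits. Kalam et al.\ \cite{Kalam} studied an anisotropic variant.

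A halo model should also be stable as a whole. In Newtonian gravity an isotropic distribution function that decreases with energy guarantees this \cite{DFB,KS}. In general relativity it does not. Had\v zi\'c and Rein \cite{HR1,HR2} proved linear stability when the central redshift is below an unspecified threshold that depends on the distribution function. Had\v zi\'c, Lin and Rein \cite{HLR} proved instability at large redshift. Recently Lin and Wang \cite{LW} proved stability up to and beyond the first binding-energy maximum along several families. Whether a cluster of arbitrarily large central redshift can be stable was asked by Bisnovatyi-Kogan and Thorne \cite{BKT}. Simulations \cite{RST} and approximate criteria \cite{BMRV} suggest that it can, but we know of no proof. The question arises here because a long flat rotation curve forces a large redshift.

In this paper we first show that the metrics of Ref.~\cite{source} do not satisfy all the field equations, and that a bag-model fluid cannot fill a halo. We then obtain two results for a gas of nuggets. The first is a global solution whose rotation curve is exactly flat on any prescribed range. The second is a stability criterion with a universal constant, which involves neither the shape of the distribution function nor the redshift. It covers our halos and answers the question of Ref.~\cite{BKT} for linear spherical perturbations.

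Section II contains the basic equations and Sec.~III treats rotation curves. The solutions are found in Sec.~IV. Attractive gravity, stability and the behavior of the quark matter are discussed in Secs.~V, VI and VII, and Sec.~VIII concludes.

\section{Basic equations}

We set $G=c=1$ and write
\begin{equation}
ds^2=-e^{2\mu}dt^2+e^{2\lambda}dr^2+r^2d\Omega^2 .
\end{equation}
For static matter with total density $\rho$ and isotropic pressure $p$, the field equations are
\begin{gather}
e^{-2\lambda}=1-\frac{2M}{r},\qquad M'=4\pi r^2\rho, \label{mass}\\
r\mu'=e^{2\lambda}\Big(\frac Mr+4\pi r^2p\Big),\qquad p'=-(\rho+p)\mu' . \label{tov}
\end{gather}
We use the dimensionless quantities
\begin{equation}
u=r\mu',\qquad s=4\pi r^2e^{2\lambda}(\rho+p),\qquad q=4\pi r^2e^{2\lambda}p .
\end{equation}
Equations (\ref{mass}) and (\ref{tov}) give
\begin{equation}
r\lambda'=s-u,\qquad ru'=2q+s(1+u)-u-2u^2 . \label{uprime}
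\end{equation}

A collisionless gas is described by its rest-mass distribution $f(\mathbf x,\mathbf P)$, where $\mathbf P$ is the momentum per unit rest mass in the static orthonormal frame. Let $w$ be the radial component of $\mathbf P$, and put
\[
\gamma=\sqrt{1+|\mathbf P|^2},\qquad \beta=|\mathbf P|/\gamma,\qquad \beta_r=w/\gamma .
\]
The energy $E=e^\mu\gamma$ and the squared angular momentum $L^2=r^2\gamma^2(\beta^2-\beta_r^2)$ are constant along orbits. Any $f=F(E)$ thus solves the static Vlasov equation, and
\begin{equation}
\rho=\int F\gamma\,d^3P,\qquad p=\int F\,\frac{w^2}{\gamma}\,d^3P\le\frac\rho3 . \label{moments}
\end{equation}

By an \emph{isotropic halo} we mean an asymptotically flat solution of Eqs.~(\ref{mass}), (\ref{tov}) and (\ref{moments}) with a regular center and with the following property. The function $F$ is continuous, vanishes for $E\ge E_0$ with some $E_0<1$, and is $C^1$ with $F'<0$ for $e^{\mu(0)}\le E<E_0$. The matter then fills a ball of finite radius $R$.

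Two inequalities hold in every isotropic halo. First, $\mu$ increases outward, so $\rho$ decreases and $4\pi r^3\rho\le3M$. Hence
\begin{equation}
0\le s\le3u . \label{s3u}
\end{equation}
Second, at each $r<R$ define
\begin{equation}
\langle\phi\rangle=\frac{e^\mu}{\rho+p}\int|F'|\,w^2\phi\,d^3P
=\frac1{\rho+p}\int F\,\partial_w(w\gamma\phi)\,d^3P , \label{avg}
\end{equation}
where we have integrated by parts using $e^\mu|F'|w/\gamma=-\partial_wF$. Taking $\phi=1$ gives $\langle1\rangle=1$. So this is a probability average, and $dp/d\mu=-(\rho+p)$ holds automatically. For $\phi=\beta^2$ we have $\partial_w(w\gamma\beta^2)=\gamma\beta^2+(1+\gamma^{-2})w^2/\gamma$. The integral of $F$ times this is at most $3p+2p$, so
\begin{equation}
s\langle\beta^2\rangle\le5q . \label{five}
\end{equation}

\section{Galactic rotation curves}

A static observer measures the speed $v_c=\sqrt u$ on a circular orbit. Put $\Lambda=e^{-2\lambda}$, and let a dot denote $d/d\tau$ with $\tau=\ln r$. The field equations are equivalent to
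\begin{gather}
(1+u)\dot\Lambda+2(\dot u+u^2-2u-1)\Lambda+2=0, \label{iso}\\
8\pi r^2\rho=1-\Lambda-\dot\Lambda,\qquad 8\pi r^2p=(1+2u)\Lambda-1 . \label{rhop}
\end{gather}
On an interval where $u=v^2$ is constant, with $0<v<1$, the general solution of Eq.~(\ref{iso}) is Tolman's:
\begin{equation}
\Lambda=\Lambda_*+C_0r^N,\qquad \Lambda_*=\frac1{1+2v^2-v^4},\qquad N=2+\frac{2v^2(1-v^2)}{1+v^2}>2 .
\end{equation}
Its density is
\begin{equation}
8\pi\rho=(1-\Lambda_*)r^{-2}-(N+1)C_0r^{N-2}. \label{tolman}
\end{equation}
For $C_0=0$ we have $p=\alpha\rho$, where
\begin{equation}
\alpha=\frac{v^2}{2-v^2}.
\end{equation}

We shall also need a virial bound on rotation curves that are not flat. Suppose the center is regular, $\rho$ is nonincreasing, and $0\le p\le a\rho$ with a constant $a<1/10$. Since $u\ge M/r$,
\[
(4\pi r^3p)'=12\pi r^2p-4\pi r^2(\rho+p)u\le3aM'-MM'/r .
\]
Integration gives $\int_0^rMM'\,d\bar r/\bar r\le3aM(r)$. The mean density is nonincreasing, so $\bar r\le r[M(\bar r)/M(r)]^{1/3}$, and the integral is at least $3M(r)^2/(5r)$. Using also $4\pi r^2p\le3aM/r$, we find
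\begin{equation}
\frac Mr\le5a,\qquad u\le\frac{5a(1+3a)}{1-10a}. \label{virial}
\end{equation}
In particular,
\begin{equation}
p\le\frac{\rho}{195}\ \text{everywhere}\quad\Longrightarrow\quad u\le\frac{66}{2405}<\frac1{36}\ \text{everywhere}. \label{cool}
\end{equation}

\section{Solutions}

\subsection{Two-fluid models}

Reference \cite{source} combines a quark fluid, $p_q=(\rho_q-4B)/3$, with baryons obeying $p_b=m\rho_b$, $0<m<1$. When the fluids do not interact and $u=v^2$, their conservation laws give the total density
\begin{equation}
\rho=B+\rho_0\,r^{-v^2(1+m)/m}+\rho_{0q}\,r^{-4v^2}.
\end{equation}
The interaction chosen there adds a multiple of $r^{1-n}$ with $0<n<1$. In both cases $B$ is the only constant term, whereas Eq.~(\ref{tolman}) has none. Distinct powers of $r$ are linearly independent on any interval. So \emph{neither model solves Einstein's equations when $B>0$.} The metrics of Ref.~\cite{source} were derived from only one combination of the field equations, the one for $\rho+3p$.

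Changing the interaction or the rotation curve does not help. The null energy condition $\rho_q+p_q\ge0$ means $\rho_q\ge B$. Let such a fluid fill $r_a<r<r_b$, with $M(r_a)\ge0$ and $\rho_b\ge0$. Then $r_b>2M(r_b)\ge\frac{8\pi}3B(r_b^3-r_a^3)$, and therefore
\begin{equation}
r_b(r_b-r_a)<\frac3{8\pi B}.
\end{equation}
For $B=60$ MeV\,fm$^{-3}$ the right side is about $(39\ \mathrm{km})^2$. Quark matter in a halo must therefore come in separate lumps.

\subsection{Nugget model}

We now treat the lumps as a collisionless gas. Fix $0<v\le1/10$ and $0<r_1<r_2$, so that $\alpha\le1/199$. We join a core, a transition layer, a flat zone and an envelope.

\subsubsection{Distribution function}

We first need to know when a solution of Eqs.~(\ref{mass}) and (\ref{tov}) comes from a decreasing $F$. Regard $\Pi=e^\mu p$ as a function of $\xi=e^{-2\mu}$; primes on $\Pi$ denote $\xi$-derivatives. The relation $dp/d\mu=-(\rho+p)$ becomes
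\begin{equation}
p=\xi^{1/2}\Pi,\qquad \rho=2\xi^{3/2}\Pi' . \label{eos}
\end{equation}
The equation of state $p=\alpha\rho$ corresponds to $\Pi\propto\xi^k$, where $k=1/(2\alpha)>99$.

Suppose that, for some $c_1>0$,
\begin{equation}
\begin{gathered}
\Pi\in C^3,\qquad \Pi=0\ \text{ for }\xi\le c_1,\qquad \Pi'''>0\ \text{ for }\xi>c_1,\\
\Pi'''\ \text{is Lipschitz and nondecreasing}.
\end{gathered}\label{mono}
\end{equation}
With $\zeta=E^{-2}$, define
\begin{equation}
F=\frac2{\pi^2}\,\zeta^3\int_0^\zeta\frac{\Pi'''(\zeta-x)}{\sqrt x}\,dx . \label{abel}
\end{equation}
This is a form of the Eddington--Fackerell inversion \cite{Fackerell}. By (\ref{mono}), $F$ is $C^1$, vanishes for $E\ge c_1^{-1/2}$, and has $F'<0$ below that energy. Substituting $\gamma^2=\xi/\zeta$ in Eq.~(\ref{moments}), we see that $F$ produces the pressure
\[
\frac{2\pi}3\,\xi^{1/2}\int_0^\xi F\zeta^{-3}(\xi-\zeta)^{3/2}d\zeta
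=\frac12\,\xi^{1/2}\int_0^\xi\Pi'''(x)(\xi-x)^2dx=\xi^{1/2}\Pi .
\]
Here we exchanged the integrals and used $\int_0^1y^{-1/2}(1-y)^{3/2}dy=3\pi/8$. The density is then correct as well, because it is determined by $dp/d\mu$.

It therefore suffices to build a solution satisfying (\ref{mono}). This condition is unaffected by rescaling $r$ or adding a constant to $\mu$.

\subsubsection{Core}

Take a solution with $p=\alpha\rho$ and a regular center \cite{RS}. By Eq.~(\ref{virial}) it extends to all $r$. The variables $X=M/r$ and $Y=4\pi r^2\rho$ obey
\begin{equation}
\dot X=Y-X,\qquad \dot Y=2Y\Big(1-\frac{u}{v^2}\Big),\qquad u(X,Y)=\frac{X+\alpha Y}{1-2X}. \label{plane}
\end{equation}
The flat solution with $C_0=0$ is the fixed point $X=Y=X_*=(1-\Lambda_*)/2$. The regular solution is known to approach it \cite{HRU}, and the following argument shows why. The function
\[
H=Y-X_*\ln Y+\frac2{v^2}\int_{X_*}^X[u(x,X_*)-v^2]\,dx
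\]
satisfies
\[
\dot H=-\frac2{v^2}\Big\{(Y-X_*)[u(X,Y)-u(X,X_*)]+(X-X_*)[u(X,X_*)-v^2]\Big\}.
\]
Since $u$ increases in both arguments, $\dot H<0$ except at the fixed point. The bounds on $H$ and on $X\in(0,5\alpha]$ confine the forward orbit to a compact subset of $\{X<1/2,\ Y>0\}$. It therefore converges to $(X_*,X_*)$.

\subsubsection{Transition layer and flat zone}

The core reaches the fixed point only as $r\to\infty$. We now steer it there over a finite distance.

Choose a large radius, shift $\tau$ to vanish there, and let $(X_0,Y_0)$ be the values of $(X,Y)$ at that radius. Let $\bar u(\tau)$ be $u$ along the solution of Eq.~(\ref{plane}) that starts at $(X_0,Y_0)$. Fix a smooth function $\chi$ equal to $1$ near $\tau=0$ and to $0$ near $\tau=1$. Fix also a smooth $b\ge0$, not identically zero, with compact support in $(0,1)$. On $0\le\tau\le1$ prescribe
\begin{equation}
u=v^2+\chi\,(\bar u-v^2)+\epsilon b ,
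\end{equation}
and solve the linear equation (\ref{iso}) with $\Lambda(0)=1-2X_0$. Near $\tau=0$ this reproduces the core.

The mismatch $\Lambda(1)-\Lambda_*$ is a smooth function of $(X_0,Y_0,\epsilon)$ and vanishes at $(X_*,X_*,0)$. At that point $\ell=\partial\Lambda/\partial\epsilon$ obeys
\[
\dot\ell-N\ell=-\frac{2\Lambda_*}{1+v^2}\,[\dot b-2(1-v^2)b],\qquad \ell(0)=0 .
\]
An integration by parts gives
\begin{equation}
\ell(1)=-\frac{2\Lambda_*(N-2+2v^2)}{1+v^2}\int_0^1e^{N(1-\tau)}b\,d\tau\neq0 .
\end{equation}
By the implicit function theorem, once the chosen radius is large enough there is an $\epsilon$ for which $\Lambda(1)=\Lambda_*$, and $\epsilon\to0$ as the radius grows. The solution then continues smoothly with $u=v^2$ and $\Lambda=\Lambda_*$. This is the flat zone. There $\Pi=a_0\xi^k$ for some $a_0>0$.

As the chosen radius grows, $(u,\Lambda)$ tends to $(v^2,\Lambda_*)$ on $[0,1]$ together with all derivatives. Use Eq.~(\ref{rhop}) and $\dot\xi=-2u\xi$, and normalize $\Pi$ and $\xi$ to $1$ at $\tau=0$. Then $\Pi(\xi)$ tends to $\xi^k$ in $C^4$ across the layer. We may therefore fix the radius so that, throughout the layer, the first four derivatives of $\Pi$ are positive and $0<p<\rho/195$. Finally we rescale $r$ so that the layer ends at $r_1$.

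\subsubsection{Envelope}

Beyond $r_2$ we change the equation of state so that the halo ends. Put $\sigma_0=e^{-2v^2}$ and $\xi_0=\sigma_0\,\xi(r_2)$. Apply two-point Gaussian quadrature to the positive measure $\frac16(a_0x^k)''''dx$ on $(0,\xi_0)$. This gives nodes $0<c_1<c_2<\xi_0$ and weights $A_1,A_2>0$ that integrate all cubic polynomials exactly. Define
\begin{equation}
\Pi_0(\xi)=\begin{cases}A_1(\xi-c_1)_+^3+A_2(\xi-c_2)_+^3,&\xi\le\xi_0,\\ a_0\xi^k,&\xi\ge\xi_0 .\end{cases}
\end{equation}
By Taylor's formula, $a_0\xi^k$ and its first three derivatives at $\xi_0$ are integrals of polynomials of degree at most three against that measure. The two branches therefore agree at $\xi_0$ up to the third derivative, and $\Pi_0'''$ is nondecreasing.

We claim that $\Delta=\xi\Pi_0'-k\Pi_0\ge0$. It vanishes for $\xi\le c_1$ and for $\xi\ge\xi_0$. On $(c_2,\xi_0)$ we have $\Delta'''=-(k-3)\Pi_0'''<0$, while $\Delta=\Delta'=\Delta''=0$ at $\xi_0$. So $\Delta>0$ on $[c_2,\xi_0)$. On $(c_1,c_2]$ we have $\Delta=A_1(\xi-c_1)^2[3\xi-k(\xi-c_1)]$. The bracket is decreasing and is positive at $c_2$, which proves the claim.

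To remove the jumps in $\Pi_0'''$, we take for $\xi\le\xi(r_2)$
\begin{equation}
\Pi(\xi)=\int_{\sigma_0}^1\Pi_0(\sigma\xi)\,d\sigma\Big/\int_{\sigma_0}^1\sigma^kd\sigma .
\end{equation}
The same formula gives $a_0\xi^k$ for $\xi\ge\xi(r_2)$, so it joins the flat zone. The function $\Pi'''$ is a positive multiple of $\xi^{-4}\int_{\sigma_0\xi}^\xi x^3\Pi_0'''(x)\,dx$. It is thus Lipschitz, and it grows linearly just above $c_1$. Averaging preserves both the monotonicity of the third derivative and the inequality $\xi\Pi'\ge k\Pi$. Hence (\ref{mono}) holds from the center outward, and $p\le\alpha\rho$ in the envelope.

Integrate Eqs.~(\ref{mass}) and (\ref{tov}) outward from $r_2$ with the equation of state (\ref{eos}). By Eq.~(\ref{virial}), $2M/r$ stays away from $1$, so the solution continues while $y=\frac12\ln(\xi/c_1)$ is positive.

To see that $y$ reaches zero we argue as in Ref.~\cite{RR}. If it did not, $y'\le-M/r^2$ would give $y\ge M/r$. The linear growth of $\Pi'''$ gives $\rho\ge Cy^3$ with some $C>0$. Then $M'\ge4\pi CM^3/r$, that is, $(M^{-2})'\le-8\pi C/r$. This cannot hold for all large $r$. So $y(R)=0$ at a finite radius $R$, and outside it the metric is Schwarzschild's. We normalize $\mu(\infty)=0$ and define $F$ by Eq.~(\ref{abel}). The cutoff energy is $E_0=e^{\mu(R)}<1$.

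Since $p\le\rho/195$ in all four regions, Eq.~(\ref{cool}) applies. We have proved our first main result.

\medskip
\noindent\emph{For every $0<v\le1/10$ and every $0<r_1<r_2$ there is an isotropic halo of finite mass and radius with $v_c=v$ exactly on $[r_1,r_2]$ and $v_c<1/6$ everywhere.}

\section{Attractive gravity}

A particle released from rest has, in terms of its proper time $T$,
\begin{equation}
\frac{d^2r}{dT^2}=-e^{-2\lambda}\mu'=-\frac{M+4\pi r^3p}{r^2}<0 .
\end{equation}
Gravity in our halos is thus attractive at every $r>0$, with no further condition on the parameters. The dominant and strong energy conditions hold because $0\le p\le\rho/3$.

\section{Analysis of stability}

In this section we consider \emph{any} isotropic halo satisfying
\begin{equation}
u\le1/36\quad\text{for all }r. \label{hyp}
\end{equation}

\subsection{Circular orbits}

Radial motion is confined to $E^2\ge V=e^{2\mu}(1+L^2/r^2)$, and
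\[
V'=2e^{2\mu}(1-u)\,\frac{L_c^2-L^2}{r^3},\qquad L_c^2=\frac{r^2u}{1-u}.
\]
By Eq.~(\ref{uprime}),
\begin{equation}
r\,\frac{d\ln L_c^2}{dr}=\frac{2q+s(1+u)+u(1-4u)}{u(1-u)}>0 .
\end{equation}
So for each $L>0$ the potential has exactly one critical point, a nondegenerate minimum. All circular orbits are therefore stable. Every other orbit with $L>0$ and $E<E_0$ is radially periodic, with two simple turning points.

\subsection{Perturbations of the halo}

Write $f=F+F'\psi$, with $\psi$ spherically symmetric and $C^1$ on the closure of the occupied region. Let $\delta\mu$ and $\delta\lambda$ be the metric perturbations, the latter fixed by linearizing Eq.~(\ref{mass}). The derivative along unperturbed orbits is
\[
\D=e^{\mu-\lambda}\big(\gamma^{-1}\mathbf P\cdot\partial_{\mathbf x}-\mu'\gamma\,\partial_w\big).
\]
It preserves the measure $d\Gamma=e^\lambda d^3x\,d^3P$. With $S=e^\mu(w^2/\gamma)\,\delta\lambda$, the linearized Einstein--Vlasov equations \cite{IT,HR1} give
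\begin{gather}
\partial_t(\psi-S)+\D(\psi-E\,\delta\mu)=0, \label{l1}\\
\partial_t\delta\lambda=-4\pi re^{\mu+\lambda}\int F'\psi\,w\,d^3P, \label{l2}\\
r\,\delta\mu'=(1+2u)\,\delta\lambda+4\pi r^2e^{2\lambda}\int F'\psi\,\frac{w^2}\gamma\,d^3P . \label{l3}
\end{gather}
For $\Psi=(\psi,\delta\lambda)$ define
\begin{equation}
I=\int|F'|\psi^2d\Gamma,\qquad J=\int_0^\infty e^{\mu-\lambda}(1+2u)\,\delta\lambda^2dr,
\end{equation}
and put $\A=I-J$ and $\|\Psi\|^2=I+J$.

The energy $\A$ is conserved \cite{HR1}. To see this, multiply Eq.~(\ref{l1}) by $|F'|\psi$, integrate, and use Eqs.~(\ref{l2}) and (\ref{l3}):
\[
\frac12\frac{dI}{dt}=\int|F'|\psi\,\big(\partial_tS+e^{2\mu-\lambda}w\,\delta\mu'\big)d\Gamma
=\int e^{\mu-\lambda}(1+2u)\,\delta\lambda\,\partial_t\delta\lambda\,dr=\frac12\frac{dJ}{dt}.
\]

A pair $\Psi$ is called dynamically accessible if, for some spherically symmetric $C^1$ function $h$,
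\begin{equation}
\psi=\D h+S,\qquad \delta\lambda=4\pi re^{\mu+\lambda}\int F'h\,w\,d^3P . \label{acc}
\end{equation}
We shall show that every such pair satisfies
\begin{equation}
J\le44\,\A . \label{coerc}
\end{equation}
The part of $h$ that is even in $\mathbf P$ does not affect $\delta\lambda$. It contributes an odd term to $\psi$, orthogonal to the rest, and so only increases $\A$. We may therefore take $h$ odd. By spherical symmetry it then vanishes at $w=0$, and $h=w\eta$ with $\eta$ bounded.

Let $\omega=e^{\mu-\lambda}/r$, let $\theta$ be a constant, and put
\begin{equation}
W=\omega\Big(\frac{\beta^2-u}{\beta_r}-\theta\beta_r\Big).
\end{equation}
The case $\theta=0$ corresponds to the substitution of Kandrup and Sygnet \cite{KS}, as used by Had\v zi\'c and Rein \cite{HR1}. The term in $\theta$ is the new ingredient. It acts as a Hardy inequality along the orbits of the fast particles, which are present whenever the redshift is large.

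We have the identity
\begin{equation}
(\D h+S)^2=(\D h-Wh+S)^2+\D(Wh^2)-(\D W+W^2)h^2+2WhS . \label{square}
\end{equation}
On each periodic orbit $\beta_r$ has simple zeros, and $h$ vanishes there. So $Wh^2$ is $C^1$ along the orbit, and $\D(Wh^2)$ integrates to zero over a period. These orbits fill the occupied region up to a set of measure zero.

From the constancy of $E$ and $L$, together with Eq.~(\ref{uprime}),
\begin{gather*}
\D\ln r=\omega\beta_r,\qquad \D\omega=(2u-s-1)\,\omega^2\beta_r,\\
\D\beta^2=-2u(1-\beta^2)\,\omega\beta_r,\qquad \D\beta_r=\omega\,[\beta^2-u-(1-u)\beta_r^2].
\end{gather*}
In $\D W+W^2$ the terms in $\beta_r^{-2}$ cancel, leaving
\[
\frac{\D W+W^2}{\omega^2}=(\beta^2-u)(u-s-3\theta)-2u(1-\beta^2)-ru'+\theta(2+\theta+s-3u)\beta_r^2 .
\]
Inserting $ru'$ from Eq.~(\ref{uprime}), we get $\D W+W^2=-\omega^2K$ with
\begin{equation}
K=s+2q+u(1-u-3\theta)+(s-3u+3\theta)\beta^2-\theta(2+\theta+s-3u)\beta_r^2 . \label{K}
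\end{equation}

By Eqs.~(\ref{avg}) and (\ref{acc}), $e^\mu\delta\lambda=-s\omega\langle\eta\rangle$. Hence
\[
2WhS=-2s\omega^2w^2(\beta^2-u-\theta\beta_r^2)\,\eta\langle\eta\rangle .
\]
In terms of the radial measure $d\nu=s\omega^2e^{-\mu-\lambda}dr$ on $(0,R)$, we also have
\begin{equation}
\int|F'|\,\omega^2w^2\phi\,d\Gamma=\int\langle\phi\rangle\,d\nu,\qquad J=\int(1+2u)\,s\langle\eta\rangle^2d\nu . \label{J}
\end{equation}
Now integrate Eq.~(\ref{square}) against $|F'|d\Gamma$, drop the first square on the right, and subtract $J$. The terms in $us\langle\eta\rangle^2$ cancel, and we obtain
\begin{equation}
\A\ge\int\Big\{\langle K\eta^2\rangle-s\langle\eta\rangle^2-2s\langle\eta\rangle\big\langle(\beta^2-\theta\beta_r^2)\eta\big\rangle\Big\}d\nu . \label{key}
\end{equation}

Take $\theta=3/10$. The coefficient of $\beta_r^2$ in Eq.~(\ref{K}) is negative, so replacing $\beta_r^2$ by $\beta^2$ can only lower $K$. The total coefficient of $\beta^2$ then becomes $(1-\theta)(\theta+s-3u)$. By (\ref{s3u}) and (\ref{hyp}),
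\[
(1-\theta)(\theta+s-3u)-\tfrac52s=\tfrac{21}{100}-\tfrac{21}{10}u-\tfrac95s\ge\tfrac{21}{100}-\tfrac{15}2u>0 .
\]
Moreover $1-u-3\theta\ge13/180$. Therefore
\begin{equation}
K\ge s+2q+\tfrac{13}{180}u+\tfrac52s\beta^2 . \label{Klow}
\end{equation}

The two negative terms in (\ref{key}) are controlled by the Cauchy--Schwarz inequality. We have $\langle\eta\rangle^2\le\langle\eta^2\rangle$. Using $0\le\beta^2-\theta\beta_r^2\le\beta^2$ and then (\ref{five}), we also have
\begin{align*}
2s\big|\langle\eta\rangle\langle(\beta^2-\theta\beta_r^2)\eta\rangle\big|
&\le2s\sqrt{\langle\eta^2\rangle\langle\beta^2\rangle\langle\beta^2\eta^2\rangle}\\
&\le\tfrac52s\langle\beta^2\eta^2\rangle+\tfrac25s\langle\beta^2\rangle\langle\eta^2\rangle\\
&\le\tfrac52s\langle\beta^2\eta^2\rangle+2q\langle\eta^2\rangle .
\end{align*}
Combining these with (\ref{Klow}) gives
\[
\A\ge\frac{13}{180}\int u\langle\eta^2\rangle\,d\nu .
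\]
On the other hand, Eqs.~(\ref{J}), (\ref{s3u}) and (\ref{hyp}) give $J\le\frac{19}6\int u\langle\eta^2\rangle d\nu$. Since $\frac{19}6\cdot\frac{180}{13}<44$, this proves (\ref{coerc}). It follows that $\|\Psi\|^2=\A+2J\le89\,\A$ for accessible pairs.

To pass to general perturbations we use an observation of Lin and Wang \cite{LW}: the increment $\Phi=\Psi(t)-\Psi(0)$ of any solution is accessible. Indeed, integrating Eqs.~(\ref{l1}) and (\ref{l2}) in time gives Eq.~(\ref{acc}) for $\Phi$, with $h=-\int_0^t(\psi-E\,\delta\mu)\,dt'$. Let $\A(\cdot,\cdot)$ be the bilinear form of $\A$. Conservation of $\A$ implies
\[
\A(\Phi)=-2\A(\Psi(0),\Phi)\le2\|\Psi(0)\|\,\|\Phi\| .
\]
Hence $\|\Phi\|\le178\|\Psi(0)\|$, and we have proved our second main result.

\medskip
\noindent\emph{Every isotropic halo with $v_c\le1/6$ at all radii is linearly stable against spherical perturbations. For every $C^1$ solution of the linearized equations and all $t$,}
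\begin{equation}
\|\Psi(t)\|\le179\,\|\Psi(0)\| .
\end{equation}

\subsection{Consequences}

Besides the halos of Sec.~IV, the result covers every isotropic halo that meets one of the following conditions.

(i) $2M/r\le1/37$ everywhere. Indeed $4\pi r^2p\le M/r$, so $u\le2M/(r-2M)\le1/36$.

(ii) $p\le\rho/195$ everywhere, by Eq.~(\ref{cool}).

(iii) The depth $\kappa=\mu(R)-\mu(0)$ is at most $1/130$. Indeed $\beta^2\le1-e^{-2\kappa}\le2\kappa$, so $p\le2\kappa\rho/3$ and (ii) applies. This gives the small-redshift stability of Refs.~\cite{HR1,HR2} with an explicit threshold that is the same for all $F$.

Small redshift is not needed, however. The halos of Sec.~IV have central redshift $z_c$ with
\begin{equation}
1+z_c=e^{-\mu(0)}>(r_2/r_1)^{v^2},
\end{equation}
and $r_2/r_1$ is arbitrary. Thus \emph{there are linearly stable, regular, finite isotropic clusters with arbitrarily large central redshift.}

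One can even keep the profile fixed. Take
\begin{equation}
F=(E_0/E)^{196}\,(1-E/E_0)_+ .
\end{equation}
Since $E^{196}F$ is nonincreasing, $e^{196\mu}p$ is nonincreasing in $\mu$. With $dp/d\mu=-(\rho+p)$ this gives $p\le\rho/195$. Near the surface $\rho$ behaves as $y^{5/2}$, where $y=\ln E_0-\mu$, so the argument of Sec.~IV gives a finite radius for every depth $\kappa>0$. By (ii), every member of this family is stable. This does not conflict with Ref.~\cite{HLR}, where the profile stays bounded as $E\to0$ and the core becomes ultrarelativistic as $\kappa\to\infty$.

\section{Behavior of quark matter}

In our model the bag equation of state applies only inside each nugget. A small self-bound nugget has $p_q\simeq0$ and so $\rho_q\simeq4B$, about $4\times10^{14}$ g\,cm$^{-3}$ for $B=60$ MeV\,fm$^{-3}$. For nuggets of radius $d$, the geometric cross section per unit mass is
\[
\frac{3}{4Bd}\approx7\times10^{-15}\,\Big(\frac{1\ \mathrm{cm}}{d}\Big)\ \mathrm{cm^2\,g^{-1}} .
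\]
Halo column densities are of order $10^{-2}$ g\,cm$^{-2}$, so collisions between macroscopic nuggets are negligible.

Free fall does not depend on mass, so the nuggets may have any mass spectrum. Any constant fraction of $F$ may also be assigned to ordinary stars. In the flat zone these obey the baryonic law $p_b=m\rho_b$ of Ref.~\cite{source}, with $m=v^2/(2-v^2)$.

The pressure of the gas is purely kinetic, so $\rho+3p>0$. The second role proposed for quark matter in Ref.~\cite{source}, as dark energy, is therefore absent in this description.

\section{Conclusion}

A bag-model fluid cannot fill a galactic halo, but a gas of bag-model nuggets can reproduce an exactly flat rotation curve over any range of radii, at any speed up to $c/10$. The resulting spacetime solves all the field equations, is regular at the center and is asymptotically flat. Gravity is attractive everywhere, all circular orbits are stable, and the halo itself is linearly stable.

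The last property follows from a general criterion. An isotropic cluster with a decreasing distribution function can be unstable to linear spherical perturbations only if its circular speed exceeds $c/6$ somewhere. A large central redshift alone does not cause instability.

Some limits should be noted. We have assumed that stable nuggets exist, and have made no fit to observed galaxies. The size of the core is fixed by an existence argument and has not been computed. The constant $1/6$ is not claimed to be optimal, although Ref.~\cite{HLR} shows that some restriction is necessary. Nonspherical and nonlinear stability are not addressed.

\end{document}
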